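\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{facta}{Theorem A}

\newcommand{\B}{{\mathbf B}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Radial growth of harmonic functions without the doubling condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic function in the unit ball of $\R^m$ that lies below a radial majorant $v$ can grow or decay like $v$ only along few radii. Eikrem and Malinnikova estimated the Hausdorff measures of these sets for doubling $v$. We prove an estimate for every majorant, in which $\log v$ is replaced by the number of scales on which $v$ doubles, and we give matching examples. For majorants of power type, the sets of extremal growth are exactly the countable unions of compact uniformly porous sets. For regular majorants that grow faster than all powers, their largest dimension is $m-2$, and in the disk they are exactly the countable sets.
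\end{abstract}

\maketitle

\section{Introduction}
We study the radii along which a harmonic function in the unit ball $\B$ of $\R^m$, $m\ge2$, grows as fast as a given bound allows. By results of Lusin and Privalov \cite{P} and of Kahane and Katznelson \cite{KK}, a harmonic function in the disk can tend to $+\infty$ along almost every radius while staying below any prescribed radial function that increases to infinity. Growth at the rate of the bound itself is much rarer.

A \emph{majorant} is a positive increasing continuous function $v$ on $[0,1)$ that tends to infinity. Let $\Phi_v^m$ and $\Psi_v^m$ consist of the harmonic functions in $\B$ that satisfy $u(X)\le Kv(|X|)$ and $|u(X)|\le Kv(|X|)$, respectively, for some $K$. On the unit sphere $S$ consider the sets
\[
E^\pm(u)=\Big\{x\in S:\ \liminf_{r\to1}\frac{\pm u(rx)}{v(r)}>0\Big\}.
\]
A \emph{gauge} is an increasing continuous function $\lambda$ with $\lambda(0)=0$, and $\HH_\lambda$ is its Hausdorff measure.

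Borichev, Lyubarskii, Malinnikova and Thomas \cite{BLMT} estimated these sets for the logarithmic majorant in the disk. Eikrem and Malinnikova \cite{EM} extended the estimate to all dimensions and to all majorants with
\begin{equation}\label{double}
v(1-t/2)\le Dv(1-t),\qquad 0<t\le1.
\end{equation}

\begin{facta}[\cite{EM}]
Assume \eqref{double}.

\noindent(a) If $u\in\Phi_v^m$ and $\lambda(t)=o(t^{m-1}v(1-t)^\alpha)$ for every $\alpha>0$, then $\HH_\lambda(E^\pm(u))=0$.

\noindent(b) For each $\beta>0$ there are $u\in\Psi_v^m$ and a gauge $\lambda(t)=O(t^{m-1}v(1-t)^\beta)$ with $\HH_\lambda(E^+(u))>0$.
\end{facta}

For arbitrary $v$ and $u\in\Phi_v^m$ they proved that $E^-(u)$ has surface measure zero. Their proof of the same fact for $E^+(u)$ uses \eqref{double}. The related papers \cite{LM,EMM,Mo} study the oscillation of $u/v$ along almost every radius or vertical line. We know of no Hausdorff measure estimate for these classes without doubling.

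Our main aim is to remove \eqref{double}. The size of $v$ then ceases to be the relevant quantity. Define the \emph{steps} $d_k$ of $v$ by
\[
r_k=\min\{r: v(r)\ge 2^kv(0)\},\qquad d_k=r_{k+1}-r_k,\qquad d_k^*=\max_{i\ge k}d_i,
\]
and count the scales that they occupy:
\[
N_v(t)=\#\{j\ge0:\ 2^{-j}\ge t\ \text{ and }\ d_k^*\in(2^{-j-1},2^{-j}]\text{ for some }k\}.
\]
Since $d_k^*\to0$, we always have $N_v(t)\to\infty$ as $t\to0$. We write $\sigma$ for the normalized surface measure and $F^t$ for the open $t$-neighborhood in $S$ of a set $F\subset S$.

\begin{theorem}\label{th:all}
(a) Let $v$ be any majorant and let $u\in\Phi_v^m$. Then $E^+(u)$ and $E^-(u)$ are countable unions of compact sets $F$, each of which satisfies
\begin{equation}\label{mink}
\sigma(F^t)\le Ce^{-\alpha N_v(t)},\qquad 0<t<1,
\end{equation}
with $C,\alpha>0$ depending on $F$. In particular $\sigma(E^\pm(u))=0$, and $\HH_\lambda(E^\pm(u))=0$ whenever
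\begin{equation}\label{gauge}
\liminf_{t\to0}\frac{\lambda(t)}{t^{m-1}e^{\alpha N_v(t)}}=0\quad\text{for every }\alpha>0.
\end{equation}

\noindent(b) Let the steps of $v$ be eventually nonincreasing. If $m\ge3$, assume also that $\log\log v(r)=O(1/(1-r))$ as $r\to1$. For each $\epsilon>0$ there are a majorant $\tilde v\ge v$ with steps $\tilde d_k\asymp d_k$ and a function $u\in\Psi^m_{\tilde v}$ such that $\HH_\lambda(E^+(u))>0$ whenever
\[
\lambda(t)\ge t^{m-1}\min\{6^{N_v(t)},t^{-\epsilon}\}\quad\text{for small }t.
\]
Here $E^+(u)$ is taken with respect to $\tilde v$.
\end{theorem}

For doubling majorants $N_v(t)\asymp\log v(1-t)$, by Lemma \ref{l:double} below. So part (a) contains Theorem A(a), and by Theorem A(b) the condition \eqref{gauge} cannot be weakened for such $v$. In part (b) we have $N_{\tilde v}\asymp N_v$. Hence, for these majorants, an estimate that depends only on the order of magnitude of the steps cannot replace $N_v$ by a function of larger order. Applied to $v(r)=e^{1/(1-r)}$, part (b) also shows that Theorem A(a), as stated, is false without \eqref{double} in every dimension.

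For two classes of majorants we can say more. A set $F\subset S$ is \emph{uniformly porous} if, for some $\kappa>0$, every cap of radius $s\le1$ contains a cap of radius $\kappa s$ that misses $F$. The next theorem applies, for example, to $v(r)=(1-r)^{-p}$ with any $p>0$.

\begin{theorem}\label{th:power}
Assume \eqref{double}, and assume that $v(1-t/L)\ge2v(1-t)$ for some $L>1$ and all $0<t\le 1$. For $E\subset S$ the following are equivalent:

\noindent(a) $E=E^+(u)$ for some $u\in\Phi_v^m$;

\noindent(b) $E=E^+(u)$ for some $u\in\Psi_v^m$;

\noindent(c) $E$ is a countable union of compact uniformly porous sets.
\end{theorem}

For regular majorants beyond the power scale, a whole dimension is lost.

\begin{theorem}\label{th:fast}
Assume that $d_{k+1}/d_k\to1$.

\noindent(a) If $u\in\Phi_v^m$, then $E^\pm(u)$ have packing dimension, and hence Hausdorff dimension, at most $m-2$. If $m=2$, they are at most countable.

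\noindent(b) Suppose also that $\log v(1-e^{-y})$ is convex for large $y$. Let $E$ be a countable subset of the circle if $m=2$, or a countable union of great $(m-2)$-spheres if $m\ge3$. Then $E=E^+(u)$ for some $u\in\Psi_v^m$.
\end{theorem}

Both parts apply to $\exp(|\log(1-r)|^p)$ with $p>1$, to $\exp((1-r)^{-p})$ with $p>0$, and to iterated exponentials. More generally, suppose that $(1-r)v'/v$ and $(v/v')'$ are monotone near $1$, as they are for logarithmico-exponential functions. If the first is bounded, then $v$ is doubling. Otherwise it increases to infinity, which gives the convexity in (b). It also gives $(v/v')'\to0$ by l'H\^opital's rule, and hence $d_{k+1}/d_k\to1$. So for all such majorants the supremum of $\dim E^\pm(u)$ is $m-1$ if $v$ is doubling and $m-2$ if it is not. Theorem \ref{th:all}(b) shows that rapid growth alone does not cause this drop.

We do not determine the exact class of gauges for each individual non-doubling majorant. In particular, we do not know whether the sets in Theorem \ref{th:fast}(a) have $\sigma$-finite $(m-2)$-dimensional measure when $m\ge3$, or whether the growth restriction in Theorem \ref{th:all}(b) is needed.

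Section 2 contains notation and elementary facts, and Sections 3--5 prove the three theorems in turn. From \cite{BLMT,EM} we take the use of Harnack's inequality to pass to nearby radii, and the use of lacunary series on Cantor sets for examples. Their upper bounds rest on harmonic measure in cone domains. Without doubling, $u$ need not keep its sign in any cone, so we use a covering argument on each occupied scale instead. Theorem \ref{th:power} relies on Runge's method of moving poles. Theorem \ref{th:fast} relies on a rescaling, in the spirit of Wiman--Valiron theory, which leads to the Helmholtz equation.

\section{Preliminaries}

\subsection{Poisson kernel and Harnack's inequality}
Let $d(x,y)$ be the geodesic distance on $S$ and $B(x,s)$ the open cap of radius $s$. For $0<h\le1/2$ the Poisson kernel at the point $(1-h)x$ satisfies
\begin{equation}\label{poisson}
p_h(x,y)\asymp\frac{h}{(h+d(x,y))^m},\qquad u((1-h)Rx)=\int_S p_h(x,y)u(Ry)\,d\sigma(y),
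\end{equation}
where $u$ is harmonic in $\B$ and $R<1$. If $w\ge0$ is harmonic in $R\B$, then
\begin{equation}\label{harnack}
|\nabla w(X)|\le \frac{m\,w(X)}{R-|X|}.
\end{equation}

\subsection{Cells}
A \emph{cell of side} $s=2^{-l}$ is the radial projection to $S$ of a closed dyadic cube of side $s$ in a face of $[-1,1]^m$. Cells of a given side cover $S$ and overlap in null sets. A cell $Q$ of side $s$ has diameter at most $Cs$ and contains a cap $B(x_Q,c_0s)$. Also $\sigma(Q\cap B(y,h))\ge C^{-1}h^{m-1}$ for $y\in Q$ and $h\le s$. The constants depend only on $m$.

If $F$ is uniformly porous, there is $l$ such that every cell of side $s$ contains a cell of side $2^{-l}s$ that misses $F$. By iteration, for some $\beta>0$,
\begin{equation}\label{porous}
\sigma(F^{\tau s}\cap B(x,s))\le C\tau^\beta s^{m-1},\qquad x\in S,\quad 0<\tau,s\le1.
\end{equation}

\subsection{The steps of a majorant}
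Let $r\le r'$, with $r\in[r_i,r_{i+1})$, $r'\in[r_l,r_{l+1})$ and $i\ge k$. Then $r'-r\le(l+1-i)d_k^*$ and $v(r')\ge2^{l-i-1}v(r)$. Hence
\begin{equation}\label{steps}
v(r)\le4\cdot2^{-(r'-r)/d_k^*}\,v(r'),\qquad r_k\le r\le r'<1.
\end{equation}

\begin{lemma}\label{l:double}
If \eqref{double} holds, then $d_k^*\asymp1-r_k$, and $N_v(t)\asymp\log v(1-t)$ as $t\to0$.
\end{lemma}

\begin{proof}
Put $t_k=1-r_k$ and choose an integer $p$ with $2^p>D$. Then $t_{k+p}<t_k/2$, so $t_k/(2p)\le d_k^*\le t_k$. It follows that each interval $(2^{-j-1},2^{-j}]$ contains $d_k^*$ for boundedly many $k$. The number of $k$ with $t_k\ge t$ is $\log_2v(1-t)+O(1)$, which gives the second claim.
\end{proof}

\subsection{Decompositions and sums}
For $0<c\le1/2$ define the compact sets
\[
F_c^\pm=\{x\in S:\ \pm u(rx)\ge cv(r)\ \text{ for } 1-c\le r<1\}.
\]
Then $E^\pm(u)=\bigcup_{n\ge2}F^\pm_{1/n}$. Call $E\subset S$ a \emph{peak set} if $E=E^+(u)$ for some $u\in\Psi_v^m$ such that $u(rx)=o(v(r))$ for each $x\notin E$.

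\begin{lemma}\label{l:sum}
A countable union of peak sets is a peak set.
\end{lemma}

\begin{proof}
Normalize the corresponding functions so that $|u_n|\le2^{-n}v$, and let $u=\sum u_n$. The series for $u/v$ converges uniformly. Along a radius that ends in the union, every term has nonnegative lower limit and at least one has positive lower limit. Along any other radius every term tends to zero.
\end{proof}

\section{Arbitrary majorants}

\subsection{Mean values on the occupied scales}
In the proof of Theorem \ref{th:all}(a) we may assume that $u\le v$. List the intervals $(2^{-j-1},2^{-j}]$ that contain some $d_k^*$ in decreasing order, and choose one such value from every second interval, starting with the first. Each value of the sequence $d^*$ is taken at an index $k$ with $d_k=d_k^*$. We obtain $k_1<k_2<\dots$ and $\delta_i=d_{k_i}=d^*_{k_i}$ with
\begin{equation}\label{scales}
\delta_{i+1}\le\delta_i/2,\qquad N_v(t)\le2\,\#\{i:\delta_i\ge t\}+1.
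\end{equation}
Put
\[
R_i=r_{k_i},\qquad v_i=v(R_i),\qquad w_i(x)=2-u(R_ix)/v_i\ge1.
\]
The function $2v_i-u$ is nonnegative in $(R_i+\delta_i)\B$, so \eqref{harnack} gives
\begin{equation}\label{local}
w_i(y)\le e^{m\,d(x,y)/\delta_i}\,w_i(x),\qquad x,y\in S.
\end{equation}

\begin{lemma}\label{l:mean}
Let $j\ge2m$, $R_i\ge1/2$ and $j\delta_i\le1/4$. Put $h=j\delta_i/R_{i+j}$. Then for all $x\in S$,
\[
2-2^{-j}\le\int_S p_h(x,y)w_{i+j}(y)\,d\sigma(y)\le2+\eta_jw_i(x),
\]
where $\eta_j=C(j+1)^m2^{-j}$ and $C$ depends only on $m$.
\end{lemma}

\begin{proof}
Let $g(r)=-u(rx)$ and $\rho=R_{i+j}-j\delta_i$. The integral equals $2+g(\rho)/v_{i+j}$. Since $k_{i+j}-j\ge k_i$, we have $v_i\le2^{-j}v_{i+j}$ and $\rho\le r_{k_{i+j}-j}$. Thus $v(\rho)\le2^{-j}v_{i+j}$, which proves the lower bound.

Suppose that $\rho\le R_i$. Then $R_i-\rho\le j\delta_i$, and integration of \eqref{harnack} for $2v_i-u$ along the radius gives
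\[
g(\rho)\le(j+1)^mv_iw_i(x)\le(j+1)^m2^{-j}v_{i+j}w_i(x).
\]

Suppose that $\rho>R_i$, and put $a=2m\delta_i$. For $R_i\le r\le\rho$ we have $r+a\le R_{i+j}$. Applying \eqref{harnack} to $v(r+a)-u$ in $(r+a)\B$, we get
\[
g'(r)\le\frac{g(r)+v(r+a)}{2\delta_i}.
\]
Write $s=(\rho-r)/\delta_i$ and $\bar s=(\rho-R_i)/\delta_i$. By \eqref{steps},
\[
v(r+a)\le2^{2+2m-j-s}v_{i+j},\qquad g(R_i)\le v_iw_i(x)\le2^{2-j-\bar s}v_{i+j}w_i(x).
\]
Gronwall's inequality now yields
\[
g(\rho)\le C2^{-j}v_{i+j}\Big(e^{\bar s/2}2^{-\bar s}w_i(x)+\int_0^{\bar s}e^{s/2}2^{-s}\,ds\Big).
\]
Since $e^{1/2}<2$ and $w_i\ge1$, the upper bound follows.
\end{proof}

\subsection{Estimates of the exceptional sets}
Fix $F=F_c^+$ or $F=F_c^-$. We choose three large parameters in this order: $A\ge4$ depending on $m$ and $c$, then an integer $j$, then an integer $i_0$. Let $i_n=i_0+2jn$, and let $s_n$ be the power of two in $[Aj\delta_{i_n},2Aj\delta_{i_n})$. Denote by $\QQ_n$ the family of cells of side $s_n$. The \emph{children} of $Q\in\QQ_n$ are the cells of $\QQ_{n+1}$ contained in $Q$. Put
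\[
Z(Q)=\frac1{\sigma(Q)}\int_Qw_{i_n}\,d\sigma\ge1,\qquad Q\in\QQ_n.
\]
This quantity measures how negative $u$ is over $Q$. The one-sided estimate gives no uniform bound for it, but large values decrease on average.

\begin{lemma}\label{l:drift}
There is $\Lambda=\Lambda(m)$ such that, for large $j$ and $i_0$, the children $Q'$ of any $Q\in\QQ_n$ satisfy
\[
\sum Z(Q')\sigma(Q')\le\tfrac14(\Lambda+Z(Q))\sigma(Q).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:mean} with $i=i_n$ and with $2j$ in place of $j$. Then $h\le s_n$, so $\int_Qp_h(x,y)\,d\sigma(x)\ge c_1$ for $y\in Q$, where $c_1=c_1(m)>0$. Integration over $x\in Q$ gives
\[
c_1\int_Qw_{i_{n+1}}\,d\sigma\le(2+\eta_{2j}Z(Q))\sigma(Q).
\]
Take $\Lambda=8/c_1$, and take $j$ so large that $\eta_{2j}\le c_1/4$.
\end{proof}

\begin{lemma}\label{l:holes}
For suitable $A,j,i_0$ there is $\kappa>0$ with the following property. Let $Q\in\QQ_n$, and if $F=F_c^-$ assume that $Z(Q)\le\Lambda$. Then the children of $Q$ that meet $F$ have total measure at most $(1-\kappa)\sigma(Q)$.
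\end{lemma}

\begin{proof}
Here the constants $C$ depend only on $m$. Put
\[
i=i_n,\qquad w=w_{i+j},\qquad h=j\delta_i/R_{i+j},\qquad b=c\,\delta_{i+j}/(10m).
\]
Then $Ah/2\le s_n\le2Ah$. By \eqref{local}, on $F^b$ we have $w\le2-c/2$ if $F=F_c^+$, and $w\ge2+c/2$ if $F=F_c^-$.

A child has diameter at most $CAj2^{-j}\delta_{i+j}$, which is less than $b/2$ for large $j$. So the children that meet $F$ lie in $F^{b/2}$. As $\sigma(Q)\le C(Ah)^{m-1}$, it suffices to show that
\begin{equation}\label{goal}
c\,h^{m-1}\le C\sigma(Q\setminus F^{b/2}).
\end{equation}

\emph{The case $F=F_c^-$.} Let $x=x_Q$. Since $B(x,\delta_i)\subset Q$, inequality \eqref{local} gives $w_i(x)\le C(Aj)^{m-1}\Lambda$. Thus $\eta_jw_i(x)\le c/8$ for large $j$. By Lemma \ref{l:mean} and $w\ge1$,
\[
(1+c/2)\int_{F^b}p_h(x,y)\,d\sigma(y)\le\int_Sp_h(x,y)(w(y)-1)\,d\sigma(y)\le1+c/8.
\]
So $p_h(x,\cdot)$ has mass at least $c/4$ outside $F^b$. Its mass outside $Q$ is at most $C/A\le c/8$. Since $p_h\le Ch^{1-m}$, we obtain \eqref{goal}.

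\emph{The case $F=F_c^+$.} Let $\ell=c_0s_n/4$. For large $A$ we have $\ell\ge h\ge b$. If $d(x_Q,F)\ge\ell$, then $B(x_Q,\ell/2)$ misses $F^{b/2}$ and \eqref{goal} holds. Otherwise choose $x\in F\cap B(x_Q,\ell)$, so that $B(x,3\ell)\subset Q$.

For large $i_0$ we have $u((1-s)R_{i+j}z)\ge0$ whenever $z\in F$ and $0<s\le4\ell$. For these $z$ and $s$, \eqref{poisson} gives
\begin{equation}\label{maximal}
\int_Sp_s(z,y)w(y)\,d\sigma(y)\le2,\qquad\text{and hence}\qquad\int_{B(z,s)}w\,d\sigma\le Cs^{m-1}.
\end{equation}
Outside $B(x,\ell)$ we have $p_h(x,\cdot)\le C(h/\ell)p_\ell(x,\cdot)$. So this part of $S$ contributes at most $C/A$ to the integral in Lemma \ref{l:mean}. For $G=B(x,\ell)\setminus F^b$ it follows that
\[
Ch^{1-m}\int_Gw\,d\sigma\ge\int_Gp_h(x,y)w(y)\,d\sigma(y)\ge 2-2^{-j}-\Big(2-\frac c2\Big)-\frac CA\ge\frac c4.
\]

We finish as in the proof of the reverse weak type inequality for the maximal function. For $y\in G$ we have $b\le d(y,F)<\ell$. By Vitali's lemma there are disjoint caps $B(y_l,\rho_l/2)$, with $y_l\in G$ and $\rho_l=d(y_l,F)$, whose fivefold enlargements cover $G$. The disjoint caps lie in $Q\setminus F^{b/2}$. Each enlargement lies in a cap $B(z_l,4\rho_l)$ with $z_l\in F$. By \eqref{maximal},
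\[
\int_Gw\,d\sigma\le C\sum_l\rho_l^{m-1}\le C\sigma(Q\setminus F^{b/2}),
\]
and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}(a)]
We claim that the cells of $\QQ_n$ that meet $F$ have total measure at most $C\theta^n$, for some $\theta<1$. For $F=F_c^+$ this is immediate from Lemma \ref{l:holes}.

For $F=F_c^-$ choose $\gamma\in(0,1)$ so small that
\[
\theta=\max\{2^{-\gamma},\ \Lambda^\gamma(1-\kappa)^{1-\gamma}\}<1.
\]
Summing over the children of $Q$ that meet $F$, we have
\[
\sum Z(Q')^\gamma\sigma(Q')\le\Big(\sum Z(Q')\sigma(Q')\Big)^\gamma\Big(\sum\sigma(Q')\Big)^{1-\gamma}\le\theta Z(Q)^\gamma\sigma(Q).
\]
The last inequality follows from Lemma \ref{l:drift} if $Z(Q)>\Lambda$. If $Z(Q)\le\Lambda$, it follows from Lemmas \ref{l:drift} and \ref{l:holes}, because $Z(Q)\ge1$. So the sum of $Z(Q)^\gamma\sigma(Q)$ over the cells of $\QQ_n$ that meet $F$ is at most $C\theta^n$. Since $Z\ge1$, the claim is proved.

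Given $t\le\delta_{i_0}$, take the largest $n$ with $\delta_{i_n}\ge t$. Then $t\le s_n$, so $\sigma(F^t)\le C\theta^n$. By \eqref{scales}, $N_v(t)\le2i_{n+1}=4jn+O(1)$. This proves \eqref{mink}.

Finally, a maximal $t/2$-separated subset of $F$ gives a cover of $F$ by at most $Ct^{1-m}\sigma(F^t)$ sets of diameter at most $t$. Hence \eqref{gauge} implies $\HH_\lambda(F)=0$.
\end{proof}

\subsection{Auxiliary functions}
We need substitutes for $\Re z^n$ in the ball. Write $X=(X',X_m)$ and $\nu=(m-2)/2$. For $m\ge3$ write $x\in S$ as $(\omega\cos\phi,\sin\phi)$, with $\omega\in S^{m-2}$ and $|\phi|\le\pi/2$. For $m=2$ write $x=e^{i\phi}$. If $m\ge3$ and $f$ is analytic in the disk, the classical Whittaker integral
\[
Wf(X)=\Re\int_{S^{m-2}}f(X'\cdot\omega+iX_m)\,d\omega
\]
is harmonic in $\B$, because each integrand is.

\begin{lemma}\label{l:aux}
There is $r^*<1$ such that for every large integer $n$ there are a harmonic polynomial $h_n$ and an integer $n'\in[n-C\log n,n]$ with the following properties for $r^*\le r<1$:

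\noindent(a) $|h_n(rx)|\le Cr^{n'}$ for all $x\in S$;

\noindent(b) $h_n(rx)\ge C^{-1}r^n$ if $|\phi|\le1/2$ and $\cos((n+\nu)\phi)\ge1/2$.

\noindent Here $C=C(m)$, and $n'=n$ if $m=2$.
\end{lemma}

\begin{proof}
For $m=2$ take $\Re z^n$. For $m\ge3$ we cut off a zonal harmonic near its poles. Let
\[
P(\zeta)=c_p\int_{-1}^\zeta\big(1-\tfrac14(s-\tfrac12)^2\big)^p\,ds,
\]
where $c_p\le C\sqrt p$ is chosen so that $P(1)=1$. Then $0\le P\le1$ on $[-1,1]$. The integrand is exponentially small in $p$ on fixed convex complex neighborhoods of $[-1,1/4]$ and $[3/4,1]$. Let $p$ be the integer part of a large multiple of $\log n$. Then $|P|\le n^{-m}$ on the first neighborhood and $|P-1|\le n^{-m}$ on the second.

Put $f(z)=z^nP((z+z^{-1})/2)$ and $n'=n-2p-1$. Then $f$ is a polynomial, and $|f(z)|\le|z|^{n'}$ in the disk by the maximum principle. Fix a small $\eta>0$ and let $r^*=1-\eta$. For $r\ge r^*$ and $|z|\le r$,
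\begin{equation}\label{cut}
|f(z)|\le n^{-m}r^n\ \text{ if }\Re z\le\tfrac14,\qquad|f(z)-z^n|\le n^{-m}r^n\ \text{ if }\Re z\ge\tfrac34.
\end{equation}
Indeed, if $|z|\ge1-2\eta$, then $(z+z^{-1})/2$ is within $C\eta$ of $\Re z$. Otherwise $|f(z)|+|z|^n\le2(1-2\eta)^{n'}\le n^{-m}r^n$ for large $n$.

Let $h_n=n^\nu Wf$. Up to a positive constant factor,
\[
h_n(rx)=n^\nu\Re\int_0^\pi f(z_\theta)\sin^{m-3}\theta\,d\theta,\qquad z_\theta=r(\cos\phi\cos\theta+i\sin\phi),
\]
and $|z_\theta|^2=r^2(1-\cos^2\phi\sin^2\theta)$. If $\cos\phi\le1/4$, then (a) follows from \eqref{cut}. Otherwise
\begin{equation}\label{gauss}
|f(z_\theta)|\le r^{n'}\exp(-n\sin^2\theta/64),
\end{equation}
and (a) follows by integration.

Now let $|\phi|\le1/2$. There is a fixed $\theta_0>0$ such that $\Re z_\theta\ge3/4$ for $\theta\le\theta_0$. We use \eqref{cut} on $[0,\theta_0]$ and on $[\pi/2,\pi]$. On $[\theta_0,\pi/2]$ we use \eqref{gauss} and $r^{n'-n}\le n^C$. This gives
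\[
r^{-n}h_n(rx)=n^\nu\Re\Big[e^{in\phi}\int_0^{\theta_0}\big(1-e^{-i\phi}\cos\phi\,(1-\cos\theta)\big)^n\sin^{m-3}\theta\,d\theta\Big]+o(1).
\]
Substitute $\theta=\xi/\sqrt n$. The integrand has a Gaussian bound, so $n^\nu$ times the integral converges, uniformly in $\phi$, to
\[
\int_0^\infty\exp\big(-\tfrac12e^{-i\phi}\xi^2\cos\phi\big)\xi^{m-3}\,d\xi=c_m\frac{e^{i\nu\phi}}{\cos^\nu\phi},\qquad c_m>0.
\]
This proves (b).
\end{proof}

\subsection{Construction of large sets of extremal growth}

\begin{proof}[Proof of Theorem \ref{th:all}(b)]
Let $q\ge32$ be a power of two with $q^\epsilon\ge6$, and let $k_0$ be large. For $k\ge k_0$ we have $d_k=d_k^*$. Let $q_k$ be the power of $q$ determined by
\begin{equation}\label{round}
\frac1{2qq_k}<d_k\le\frac1{2q_k}.
\end{equation}
Define $\tilde r_k$ by $\log(1/\tilde r_k)=\log2\sum_{i\ge k}1/q_i$. Let $\tilde v(r)=2^k(r/\tilde r_k)^{q_k}$ on $[\tilde r_k,\tilde r_{k+1}]$, and extend $\tilde v$ linearly to $[0,\tilde r_{k_0}]$ with $\tilde v(0)=1$. Its steps satisfy $d_k\le\tilde d_k\le2qd_k$ for $k\ge k_0$. Hence $\tilde r_k\le r_k$ and $v\le C\tilde v$. Multiplying $\tilde v$ by $C$ changes neither its steps nor the classes and sets in question.

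Let $n_1<n_2<\dots$ be the distinct values of the nondecreasing sequence $q_k$. Then $\tilde v(r)=a_jr^{n_j}$ on consecutive intervals $[\rho_j,\rho_{j+1}]$, and $(\rho_{j+1}/\rho_j)^{n_j}\ge2$. The ratio $a_{j+1}r^{n_{j+1}}/(a_jr^{n_j})$ increases with $r$. It is at most $1/2$ at $\rho_j$, equals $1$ at $\rho_{j+1}$, and is at least $\sqrt2$ at $\rho_{j+2}$. Summing two geometric series, we get
\[
\tilde v(r)\le\sum_ja_jr^{n_j}\le C\tilde v(r),\qquad r\ge\rho_1.
\]

Next we check that $\rho_j^{n_j'-n_j}\le C$, where $n_j'$ comes from Lemma \ref{l:aux}. This is trivial for $m=2$. For $m\ge3$, use \eqref{steps} with $r=r_k$ and $r'=(1+r_k)/2$. The growth assumption then gives $\log(1/d_k)\le C/(1-r_k)$. If $\rho_j=\tilde r_k$, it follows that $n_j-n_j'\le C/(1-r_k)$, while $\log(1/\rho_j)\le2q(1-r_k)$. This proves the bound.

Consequently $a_jr^{n_j'}\le Ca_jr^{n_j}$ for $r\ge\rho_j$. For $\rho_1\le r<\rho_j$ we have $a_jr^{n_j'}\le Ca_{j-1}r^{n_{j-1}}$, because this holds at $\rho_j$ and $n_j'\ge n_{j-1}$. By Lemma \ref{l:aux}(a) and the maximum principle,
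\[
u=\sum_ja_jh_{n_j}\in\Psi_{\tilde v}^m.
\]
By Lemma \ref{l:aux}(b), $E^+(u)$ contains every $x$ with $|\phi|\le1/2$ and $\phi\in\bigcap_jA_j$, where $A_j=\{\phi:\cos(l_j\phi)\ge1/2\}$ and $l_j=n_j+\nu$.

Since $l_{j+1}\ge12l_j$, each interval of $A_j$ contains at least $l_{j+1}/(3l_j)-2\ge l_{j+1}/(6l_j)$ intervals of $A_{j+1}$. Put mass $1/l_1$ on the interval of $A_1$ that contains $0$. At each stage divide the mass of an interval equally among the intervals of the next set that it contains. The limit measure $\mu$ lives on $\bigcap A_j$ and gives mass at most $6^{j-1}/l_j$ to each interval of $A_j$.

Let $1/(2n_{j+1})<t\le1/(2n_j)$. An interval of length $t$ meets at most $Ctl_{j+1}$ intervals of $A_{j+1}$, so its mass is at most $Ct6^j$. The intervals in \eqref{round} that correspond to $n_1,\dots,n_{j-1}$ are disjoint, have endpoints that are powers of two, and lie in $[t,1]$. Hence $j-1\le N_v(t)$. Also $q^{j-1}\le1/t$, so $6^{j-1}\le t^{-\epsilon}$.

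Transfer $d\mu(\phi)\,d\omega$ to $S$, or $\mu$ itself if $m=2$. We obtain a nonzero measure on $E^+(u)$ that gives mass at most $C\lambda(t)$ to every set of small diameter $t$. Therefore $\HH_\lambda(E^+(u))>0$.
\end{proof}

\section{Majorants of power type}

\subsection{Moving a pole}
Let $\Gamma$ be the radial fundamental solution of the Laplacian and $e=(1,0,\dots,0)$. The next lemma is the usual first step in Runge's theorem for harmonic functions; see \cite{G}.

\begin{lemma}\label{l:runge}
For $M>m$ and $0<\tau<1$ there is a function $K^\tau$, invariant under the orthogonal maps that fix $e$, such that $K^\tau-\Gamma$ is harmonic in $\R^m\setminus\{2e\}$ and
\[
|K^\tau(X)|\le\tau(1+|X|)^{-M}\quad\text{when }\dist(X,[0,2e])\ge\tau.
\]
\end{lemma}

\begin{proof}
For $l\ge1$ we have $|\partial_1^l\Gamma(X)|\le C_1^l\,l!\,|X|^{2-m-l}$. Choose $0=a_0<\dots<a_n=2$ with gaps at most $\tau/(2C_1)$. Expand $\partial_1^l\Gamma(X-ae)$ by Taylor's formula in $a$ about $a_{i+1}$, and evaluate at $a=a_i$. The remainder, multiplied by $(1+|X|)^M$, tends to zero uniformly on the stated set.

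So any finite combination of the functions $\partial_1^l\Gamma(X-a_ie)$ can be approximated in this weighted norm by such a combination with pole $a_{i+1}e$. After $n$ steps we have an approximation of $\Gamma$ with pole $2e$. Let $K^\tau$ be the error.
\end{proof}

\subsection{Description of the sets of extremal growth}

\begin{proof}[Proof of Theorem \ref{th:power}]
Clearly (b) implies (a). Assume (a). The second hypothesis on $v$ gives $1-r_{k+1}\ge(1-r_k)/L$, so $d^*_{k+1}\asymp d_k^*$ by Lemma \ref{l:double}. In the notation of Section 3 it follows that $\delta_{i+1}\asymp\delta_i$ and $s_{n+1}\asymp s_n$. By Lemma \ref{l:holes}, every cell of $\QQ_n$ has a child that misses $F_c^+$. Hence $F_c^+$ is uniformly porous, and (c) holds.

To deduce (b) from (c), it is enough by Lemma \ref{l:sum} to show that a nonempty compact uniformly porous set $F$ is a peak set. We start from a smooth function of the right size and remove its Laplacian. As in the Hartogs--Rosenthal theorem, the part of the Laplacian near the radii to $F$ does little harm because it occupies little volume. The rest is moved out of the ball.

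Put $V(t)=v(1-t)$ for $t\le1$ and $V(t)=v(0)$ for $t>1$. There are $a,b>0$ with
\begin{equation}\label{power}
C^{-1}(t/s)^a\le V(s)/V(t)\le C(t/s)^b,\qquad0<s\le t\le1.
\end{equation}
Fix $M>m+b$. Write $t_X=1-|X|$ and $\varrho(X)=\dist(X,F)$. In $\B$ we have $\varrho(X)\ge t_X$, with equality on the radii to $F$. A Whitney partition of unity \cite[Ch.~VI]{St} and a cutoff give $U\in C^\infty(\R^m\setminus F)$ such that in $\B$
\[
0\le U\le CV(\varrho),\qquad|\Delta U|\le CV(\varrho)\varrho^{-2},
\]
with $U=0$ for $|X|\le1/2$ and $U\asymp V(\varrho)$ for $|X|\ge3/4$.

Let $\Sigma=\{1/2\le|Y|<1\}$ and $0<\tau<1/8$, and put
\[
\Omega=\{Y\in\Sigma:\ d(Y/|Y|,F)<4\tau t_Y\}.
\]
For $Y\in\Sigma$ let $O_Y$ be an orthogonal map that takes $Y/|Y|$ to $e$. Define
\[
K_Y(X)=t_Y^{2-m}K\big(O_Y(X-Y)/t_Y\big),
\]
where $K=K^{1/2}$ if $Y\in\Omega$ and $K=K^\tau$ otherwise. The second pole of $K_Y$ is $Y^*=(1+t_Y)Y/|Y|$, at distance $t_Y$ from $\B$. So in $\B$ we have $\Delta K_Y=\delta_Y$ and
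\begin{equation}\label{kernel}
|K_Y(X)|\le C_Kt_Y^{2-m}k(|X-Y|/t_Y),\qquad k(s)=s^{1-m}(1+s)^{m-1-M}.
\end{equation}
If $Y\notin\Omega$, the segment $[Y,Y^*]$ has distance at least $\frac12\sin(4\tau t_Y)\ge\tau t_Y$ from the radii to $F$. For such $Y$, and for $X$ on these radii, \eqref{kernel} holds with $\tau$ in place of $C_K$.

For $G\subset\Sigma$ put $I(X,G)=\int_Gt_Y^{-m}V(t_Y)k(|X-Y|/t_Y)\,dY$. We claim that
\begin{equation}\label{layers}
I(X,\Sigma)\le CV(t_X),\qquad I(X,\Omega)\le C\tau^{\beta'}V(t_X),
\end{equation}
with $C,\beta'>0$ independent of $\tau$. Split $\Sigma$ into the layers $s/2<t_Y\le s$, where $s=2^{-l}$. If $s\le t_X/2$, then $|X-Y|\ge t_X/2$ on the layer. So each layer contributes at most
\[
CV(s)\min\{1,(s/t_X)^{M-m}\},
\]
and by \eqref{power} these bounds add up to at most $CV(t_X)$. By \eqref{porous}, the part of the layer in $\Omega$ fills at most a proportion $C\tau^\beta$ of any cube of side $s$. Apply H\"older's inequality on each cube of a grid of side $s$, using that $k(|\cdot|)\in L^q(\R^m)$ for $1<q<m/(m-1)$. This improves the bound for the layer by the factor $C\tau^{\beta(1-1/q)}$ and proves \eqref{layers}.

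Now define
\[
u(X)=U(X)-\int_\Sigma K_Y(X)\Delta U(Y)\,dY.
\]
The sum over the layers converges locally uniformly. So $u$ is continuous and $\Delta u=0$ in the sense of distributions, that is, $u$ is harmonic. By \eqref{kernel} and \eqref{layers}, $u\in\Psi_v^m$. For $x\in F$ we have
\[
|u(rx)-U(rx)|\le C(\tau^{\beta'}+\tau)v(r),
\]
with $C$ independent of $\tau$. For small $\tau$ this gives $F\subset E^+(u)$.

Finally, let $x\in S\setminus F$. For some $\eta>0$, both $U$ and $\Delta U$ are bounded within distance $2\eta$ of $x$. For $X\in\B$ with $|X-x|<\eta$, the integral that defines $u$ is bounded by $C\sum_s\big(s^2+V(s)(s/\eta)^{M-m}\big)<\infty$. So $u$ is bounded near $x$, and $F$ is a peak set.
\end{proof}

\section{Rapidly growing majorants}
In this section $d_{k+1}/d_k\to1$ and $v(0)=1$, so that $v(r_k)=2^k$. Note that $\log(1/d_k)=o(k)$, and that $(r_{k+j}-r_k)/d_k\to j$ for each fixed integer $j$.

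\subsection{Rescaling}
Let $x_n\in S$, $k=k_n\to\infty$ and $\epsilon_n/d_k\to\kappa/\log2$, where $\kappa>0$. Choose orthogonal maps $O_n$ that take $(0,\dots,0,1)$ to $x_n$, and put
\[
X_n(z,s)=r_kx_n+\epsilon_nO_n(z,s),\qquad(z,s)\in\R^{m-1}\times\R.
\]
Then $|X_n(z,s)|=r_k+\epsilon_n(s+o(1))$ locally uniformly. Hence, for each integer $j$,
\begin{equation}\label{blow}
|X_n|\le r_{k+j}\quad\text{on any given compact subset of }\{\kappa s<j\log2\},\text{ for large }n.
\end{equation}

The following lemma is of Cartwright type. Such results are known under other regularity conditions; see \cite{B,LMM}. We include a proof under our hypothesis.

\begin{lemma}\label{l:cart}
$\Phi_v^m=\Psi_v^m$.
\end{lemma}

\begin{proof}
Let $u\le v$ and $M_k=2^{-k}\max_{|X|\le r_k}|u(X)|$. By \eqref{harnack} for $2^{k+1}-u$ in $r_{k+1}\B$, we have $M_k\le Cd_k^{-m}=e^{o(k)}$. So there is $k=k_n$ that maximizes $M_ke^{-k/n}$. It satisfies $M_{k+j}\le e^{j/n}M_k$ for all $j\ge-k$.

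Suppose that $(M_k)$ is unbounded. Then $M_{k_n}\to\infty$ and $k_n\to\infty$. Choose $x_n$ with $|u(r_kx_n)|=2^kM_k$, and take $\epsilon_n=d_k$. By \eqref{blow}, a subsequence of $u\circ X_n/(2^kM_k)$ converges locally uniformly to a harmonic function $U$ in $\R^m$ with
\[
|U(0)|=1,\qquad|U(z,s)|\le2^{s+1},\qquad U\le0.
\]
By Liouville's theorem $U$ is constant, which contradicts the first two properties.
\end{proof}

It is now enough to study $F=F_c^+$ for a function with $|u|\le v$.

\begin{lemma}\label{l:helm}
Let $\epsilon_n\to0$, $x_n\in S$ and $x_{n,1},\dots,x_{n,J}\in F$. Suppose that
\[
O_n^{-1}(x_{n,l}-x_n)/\epsilon_n\to(z_l,0),\qquad l=1,\dots,J.
\]
Then for every $\kappa>0$ there is a real function $H_\kappa$ on $\R^{m-1}$ with
\[
\Delta H_\kappa+\kappa^2H_\kappa=0,\qquad|H_\kappa|\le2,\qquad H_\kappa(z_l)\ge c\quad(l=1,\dots,J).
\]
\end{lemma}

\begin{proof}
Let $k=k_n$ be the first index with $d_k\le\epsilon_n\log2/\kappa$. Then $k_n\to\infty$, and $\epsilon_n/d_k\to\kappa/\log2$ because $d_k/d_{k-1}\to1$. By \eqref{blow}, a subsequence of $2^{-k}u\circ X_n$ converges locally uniformly to a harmonic function $U$ in $\R^m$ with $|U|\le2e^{\kappa s}$. Since $X_n^{-1}(r_kx_{n,l})\to(z_l,0)$, we have $U(z_l,0)\ge c$.

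The bounded function $H=e^{-\kappa s}U$ solves $\Delta H+2\kappa\partial_sH+\kappa^2H=0$. The symbol $\kappa^2-|\xi|^2-\eta^2+2i\kappa\eta$ can vanish only where $\eta=0$, so $\widehat H$ is supported there. For any test function $\varphi$, the bounded function $s\mapsto\int H(z,s)\varphi(z)\,dz$ therefore has spectrum in $\{0\}$ and is constant. Thus $H$ does not depend on $s$, and we take $H_\kappa=H$.
\end{proof}

\subsection{The dimension estimate}
The points $z_l$ in Lemma \ref{l:helm} are the same for all frequencies $\kappa$. This allows us to use orthogonality.

\begin{proof}[Proof of Theorem \ref{th:fast}(a)]
Let $m=2$. If $F$ is infinite, it contains pairs of distinct points at distances $\epsilon_n\to0$. Along a subsequence, Lemma \ref{l:helm} applies with $z_1=0$ and $z_2=\pm1$. But every solution of $H''+\pi^2H=0$ satisfies $H(\pm1)=-H(0)$, a contradiction. So $F$ is finite.

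Let $m\ge3$ and fix an integer $R\ge2$. Suppose that for a sequence $\epsilon_n\to0$ there are $x_n\in F$ and $J$ points of $F$ that are $\epsilon_n$-separated and lie within Euclidean distance $R\epsilon_n$ of $x_n$. Along a subsequence, Lemma \ref{l:helm} applies with $1$-separated points $z_l$ satisfying $|z_l|\le R$.

Fix a real Schwartz function $\chi$ on $\R^{m-1}$ such that $\chi\ge1$ on the closed unit ball and $\widehat\chi$ is supported in that ball. Put
\[
G(z)=\sum_{i=1}^R\chi(z/R)H_{3i/R}(z).
\]
The $i$th term has spectrum in the shell $\big||\xi|-3i/R\big|\le1/R$. These shells are disjoint, so the terms are orthogonal and $\|G\|_2^2\le CR\cdot R^{m-1}$.

The spectrum of $G$ lies in $\{|\xi|\le4\}$. Hence $G=G*\varphi$ for a fixed Schwartz function $\varphi$, and $|G|^2\le C|G|^2*|\varphi|$. Summing over the separated points gives the Plancherel--P\'olya inequality $\sum_l|G(z_l)|^2\le C\|G\|_2^2$. Since $G(z_l)\ge cR$, we obtain
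\[
J\le C_0R^{m-2},\qquad C_0=C_0(m,c).
\]

Thus, for all sufficiently small $\epsilon$, an $\epsilon$-separated subset of $F$ in a ball of radius $R\epsilon$ centered on $F$ has at most $C_0R^{m-2}$ points. Let $\mathcal N(\epsilon)$ be the least number of balls of radius $\epsilon$, centered on $F$, that cover $F$. Then $\mathcal N(\epsilon)\le C_0R^{m-2}\mathcal N(R\epsilon)$ for small $\epsilon$. By iteration, the upper box dimension of $F$ is at most $m-2+\log C_0/\log R$. Letting $R\to\infty$, we see that $E^\pm(u)$ are countable unions of sets of upper box dimension at most $m-2$. This is the required bound for the packing dimension \cite[Ch.~5]{M}.
\end{proof}

\subsection{Examples of maximal dimension}

\begin{proof}[Proof of Theorem \ref{th:fast}(b)]
Recall that $\nu=(m-2)/2$. The function $\psi(y)=\log v(1-e^{-y})+\nu y$ is convex for large $y$. Also $\psi(y)/y\to\infty$, because $\log(1/(1-r_k))\le\log(1/d_k)=o(k)$. We first find $b_k>0$ and real $p_k\ge m$ with
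\begin{equation}\label{series}
\sum_kb_kt^{-p_k}\asymp t^{-\nu}v(1-t)\quad\text{for small }t.
\end{equation}
We use the support line construction of \cite{EK,AD}.

Let $L_1$ be a support line of $\psi$ at a large point $y_1$, with slope at least $m$. Given a support line $L_k$ at $y_k$, let $y_k'>y_k$ be the point where $\psi-L_k=1$. Let $L_{k+1}$ be the line through $(y_k',L_k(y_k'))$ that supports $\psi$ at some point $y_{k+1}>y_k'$. Both steps are possible since $\psi(y)/y\to\infty$. Write $L_k(y)=p_ky+\log b_k$. By convexity,
\[
L_{k+1}\ge L_k+1\ \text{ for }y\ge y_{k+1},\qquad L_k\ge L_{k+1}+1\ \text{ for }y\le y_k.
\]
In particular $(p_{k+1}-p_k)(y_{k+1}-y_k)\ge2$, which forces $y_k\to\infty$. On $[y_k,y_{k+1}]$ we have $\max(L_k,L_{k+1})\ge\psi-1$, and $L_i\le\psi+1-|i-k|$ for all $i$. So $\sum e^{L_i}\asymp e^\psi$ on $[y_1,\infty)$, which is \eqref{series}.

For $m=2$ let $u(z)=\Re\sum b_k(1-z)^{-p_k}$. Then $|u(z)|\le u(|z|)\asymp v(|z|)$, and $u$ is bounded away from the point $1$. So a point is a peak set.

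For $m\ge3$ let $u=Wf$, where $f(z)=\sum b_kp_k^\nu(1-z)^{-p_k}$. Since $p^\nu\le C2^p$, the series for $f$ converges uniformly on $\{|z|<1,\ |1-z|\ge\eta\}$ for each $\eta>0$. Hence $u$ is harmonic in $\B$ and bounded on $\{|X_m|\ge\eta\}$. Put
\[
I_p(r)=\int_{S^{m-2}}(1-r\omega_1)^{-p}\,d\omega=C\int_0^\pi(1-r\cos\theta)^{-p}\sin^{m-3}\theta\,d\theta.
\]
This function is even and convex, so it increases on $[0,1)$. As $|1-z|\ge1-\Re z$, we get
\[
|u(X)|\le\sum_kb_kp_k^\nu I_{p_k}(|X|),
\]
and $u(X)$ equals the right side when $X_m=0$.

For $t=1-r\le1/2$ we have $t+\theta^2/10\le1-r\cos\theta\le t+\theta^2/2$. The substitution $\theta=\xi\sqrt{t/p}$ shows that
\[
I_p(r)\asymp(t/p)^\nu t^{-p}\quad\text{uniformly in }p\ge m.
\]
Here the upper bound uses $(1+\xi^2/(10p))^{-p}\le(1+\xi^2/(10m))^{-m}$, and the lower bound comes from the range $\xi\le1$. By \eqref{series}, $\sum b_kp_k^\nu I_{p_k}(r)\asymp v(r)$. Thus the equator $S\cap\{X_m=0\}$ is a peak set.

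In both cases, rotations and Lemma \ref{l:sum} complete the proof.
\end{proof}

\end{document}
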